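# A short deterministic proof of the light cone for the quartic oscillator lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buttà, Caglioti, Di Ruzza and Marchioro proved that, almost surely in a stationary state of a lattice of harmonically coupled quartic oscillators, a perturbation is negligible beyond distance $t\log^\alpha t$ for every $\alpha>1/2$. We derive this from two one-site computations and Gronwall's lemma. The argument is deterministic and does not use stationarity. It also gives a linear light cone, with a speed independent of the initial data.

## 1. Introduction

### The setting

Let $K>0$, and let $U\ge0$ be a polynomial of degree 4 with positive leading coefficient. For $\Lambda\subseteq\mathbb Z^d$ consider

$$
\dot q_j=p_j,\qquad \dot p_j=-U'(q_j)-K\sum_{h\in\Lambda,\ |h-j|=1}(q_j-q_h),\qquad j\in\Lambda. \tag{1}
$$

Lattice distances are measured in the $\ell^1$ norm. Write $x_j=(q_j,p_j)$ and

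$$E_j=1+p_j^2+q_j^4 .$$

For finite $\Lambda$, conservation of energy gives a global smooth flow. For $\Lambda=\mathbb Z^d$, the flow $x(t)=\Phi_t(x)$ is defined, as in [1], as the coordinatewise limit of the flows in the cubes $\Lambda_n=\{-n,\dots,n\}^d$.

Call a configuration *tempered* if $E_j=O(1+|j|)$. Section 3 shows that $\Phi_t$ exists and is differentiable in each $x_i$ for all tempered data, which include the data considered in [1].

For $f,g:\mathbb R^2\to\mathbb R$, put $f_i(x)=f(x_i)$ and $g_j(x)=g(x_j)$. The influence of site $i$ on site $j$ is measured by the Poisson bracket

$$
\{f_i,g_j\circ\Phi_t\}=\partial_{q_i}f_i\;\partial_{p_i}(g_j\circ\Phi_t)-\partial_{p_i}f_i\;\partial_{q_i}(g_j\circ\Phi_t).
$$

Let $\Lambda_{\nu,k}$ be the cube of centre $\nu$ and side $2k+1$, and let

$$
W_{\nu,k}=\sum_{j\in\Lambda_{\nu,k}}\Big(\frac{p_j^2}2+U(q_j)+1\Big)+\frac K4\sum_{\substack{j,h\in\Lambda_{\nu,k}\\|j-h|=1}}(q_j-q_h)^2 .
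$$

This quantity is bounded above and below by positive constant multiples of $\sum_{j\in\Lambda_{\nu,k}}E_j$. A probability measure $\omega$ is *superstable* if there is a constant $C_\omega$ such that, for all small $\lambda>0$,

$$
\omega\big(e^{\lambda W_{\nu,k}}\big)\le e^{C_\omega(2k+1)^d}\qquad\text{for all }\nu,k. \tag{2}
$$

### Known results

**Theorem A** ([1, Theorem 2.2]). *Let $\omega$ be superstable and time invariant. Let $f,g$ be differentiable and bounded together with their derivatives. Then for all $i\in\mathbb Z^d$, $\alpha>1/2$ and $b>0$,*

$$
\lim_{t\to\infty}\ \sup_{j:\,|i-j|>t\log^\alpha t}e^{bt}\,\{f_i,g_j\circ\Phi_t\}(x)=0\qquad\text{for }\omega\text{-almost every }x.
$$

This improved the cone $t^{4/3}$ of Marchioro, Pellegrinotti, Pulvirenti and Triolo [2]. To my knowledge it is the best previous bound for (1).

The only other proof of this kind that I know is by Buttà and Marchioro [3]. They apply the same strategy to more general potentials, with a larger exponent $\alpha$. Raz and Sims [4] obtained a linear cone for a class of bounded anharmonic perturbations, which excludes $q^4$. Both [3] and [4] leave open whether the quartic lattice has a finite propagation speed. For the quantum model, recent work gives polynomial cones [5, 6] and a cone $t\log^2t$ in suitable stationary states [6].

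### What is new

**Theorem 1.** *There is a constant $C_0=C_0(U,K,d)$ with the following property. Let $\Lambda$ be finite and the initial datum arbitrary, or let $\Lambda=\mathbb Z^d$ and the initial datum be tempered. Then for all $i,j\in\Lambda$ and $t\in\mathbb R$,*

$$
E_j(t)\le C_0\,e^{C_0|t|}E_j(0), \tag{3}
$$

$$
\Big\|\frac{\partial x_j(t)}{\partial x_i(0)}\Big\|\le C_0\sqrt{E_i(0)E_j(0)}\;e^{C_0|t|-|i-j|}. \tag{4}
$$

**Corollary 2.** *Let $f,g$ be differentiable with bounded gradients, and let $i\in\mathbb Z^d$, $b>0$ and $c>2(b+C_0)$. Then for every tempered $x$,*

$$
\lim_{t\to\infty}\ \sup_{j:\,|i-j|>ct}e^{bt}\,\big|\{f_i,g_j\circ\Phi_t\}(x)\big|=0. \tag{5}
$$

*Moreover, Theorem A holds for every $\alpha>0$ and every superstable $\omega$, time invariant or not.*

*Proof.* For fixed $i$ and tempered $x$ we have $\sqrt{E_iE_j}=O(e^{|i-j|/2})$. By the chain rule and (4), the bracket is $O(e^{C_0t-|i-j|/2})$, uniformly in $j$ and $t\ge0$. This gives (5).

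By (2) with $k=1$, we have $\sup_j\omega(E_j^{d+1})<\infty$. Hence $\sum_j\big(E_j/(1+|j|)\big)^{d+1}$ has finite expectation, so $\omega$-almost every $x$ is tempered. Finally, $t\log^\alpha t>ct$ for large $t$. ∎

### Why the proof is simpler

The proofs in [1, 3] estimate the linearized equation through $|U''(q_j(t))|$. They must therefore show that local energies grow only like a power of $\log t$. This takes four ingredients:

- a tail bound for a supremum of energy densities over cubes;
- a Dobrushin–Fritz type estimate for the evolution of that supremum, which needs a rate of convergence for the finite-volume flows;
- stationarity and the Borel–Cantelli lemma at integer times;
- an interpolation between integer times.

The result is then inserted into a path expansion, and the powers of logarithms are balanced.

We need none of these estimates. In suitable variables the linearized equation satisfies a differential inequality with *constant* coefficients, and Gronwall's lemma finishes the proof. The whole estimate is in Section 2. Section 3 only supplies the existence and differentiability of $\Phi_t$, which the statement of Theorem A presupposes. No result of [1] is used.

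## 2. Proof of Theorem 1 for finite $\Lambda$

By time reversal we may take $t\ge0$. Constants $C$ depend only on $U,K,d$.

**Normalization.** Choose $q_*$ so that $U'(q_*+s)=as^3+a_1s+a_0$, where $a>0$. Substitute $q_j(t)=q_*+\mu\sqrt{2/a}\;\tilde q_j(\mu t)$ with $\mu=\mu(U,K,d)$ large, and drop the tildes. Then (1) becomes

$$
\dot q_j=p_j,\qquad \dot p_j=-2q_j^3+F_j,\qquad F_j=\gamma+\sum_{|h-j|\le1}A_{jh}q_h,
$$

with $\gamma=O(\mu^{-3})$ and $A_{jh}=O(\mu^{-2})$. So we may assume

$$|\gamma|\le1,\qquad \sum_h|A_{jh}|\le\tfrac12 .$$

The substitution changes time, the $E_j$ and the Jacobian norms only by bounded factors. It therefore suffices to prove (3) and (4) for this system. We omit the index $j$ in one-site formulas.

### Step 1. The force $F$ has a bounded running average

Define

$$
P(t)=\int_0^te^{s-t}F(s)\,ds,\qquad y=p-P,\qquad z=1+q^2+\mathrm i\,y\in\mathbb C .
$$

Since $\dot P=F-P$, we have

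$$
\dot q=y+P,\qquad \dot y=-2q^3+P, \tag{6}
$$

and hence $\dot z=-2\mathrm iqz+2\mathrm iq+(2q+\mathrm i)P$. Note that

$$
1,\ \ 2|q|,\ \ q^2,\ \ |y|\quad\text{are all at most }|z|. \tag{7}
$$

Dividing the equation for $\dot z$ by $z$ gives

$$
\Big|\frac{d}{dt}\log z+2\mathrm iq\Big|\le1+2|P|. \tag{8}
$$

Fix $T>0$ and let $M=\max_{j\in\Lambda}\max_{0\le t\le T}|P_j(t)|$, which is finite. Since $\operatorname{Re}z>0$, the angle $\theta=\arg z$ stays in $(-\pi/2,\pi/2)$. Integrating by parts,

$$
\Big|\int_0^te^{s-t}\dot\theta\,ds\Big|=\Big|\theta(t)-e^{-t}\theta(0)-\int_0^te^{s-t}\theta\,ds\Big|\le\pi .
$$

The imaginary part of (8) gives $|\dot\theta+2q|\le1+2M$ on $[0,T]$. So at every site, for $t\le T$,

$$
\Big|\int_0^te^{s-t}q\,ds\Big|\le\frac{\pi+1+2M}{2}\le3+M .
$$

The definitions of $P$ and $F$ now give $M\le1+\frac12(3+M)$, that is, $M\le5$. Since $T$ was arbitrary, this and the real part of (8) yield

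$$
|P|\le5,\qquad \Big|\frac d{dt}\log|z|\Big|\le11\qquad\text{at all sites and all times.} \tag{9}
$$

The first bound shows that $|z|^2=(1+q^2)^2+(p-P)^2$ lies between $E/C$ and $CE$. The second then proves (3).

### Step 2. The linearized equation

Let $(u_j,v_j)$ be the derivative of $(q_j(t),p_j(t))$ with respect to either $q_i(0)$ or $p_i(0)$. Then

$$
\dot u=v,\qquad \dot v=-6q^2u+G,\qquad\text{where }G_j=\sum_hA_{jh}u_h. \tag{10}
$$

Adjoin to $u,v$ the two combinations

$$
\eta=yv+2q^3u,\qquad \zeta=qv-2yu,
$$

and put $w=(u,v,\eta,\zeta)\in\mathbb R^4$. By (6) and (10),

$$
\begin{aligned}
\dot\eta&=(P-2q^3)v+y(G-6q^2u)+6q^2(y+P)u+2q^3v\\
&=P(v+6q^2u)+yG,\\[3pt]
\dot\zeta&=(y+P)v+q(G-6q^2u)-2(P-2q^3)u-2yv\\
&=-\eta+P(v-2u)+qG .
\end{aligned}
$$

Together with (7), (9) and (10), these identities give

$$
|\dot w|\le C|w|+C|z|\,\big(|u|+|G|\big). \tag{11}
$$

The factor $|z|$ does no harm, because $u$ is smaller than $w$ by the same factor. Indeed, $q\eta-y\zeta=2(q^4+y^2)u$, so

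$$
2|z|^2u=q\eta-y\zeta+(2+4q^2)u .
$$

By (7), the right side is at most $8|z||w|$ in absolute value. Setting $X_j=w_j/|z_j|$, we obtain

$$
|u_j|\le4|X_j|\qquad\text{for every }j. \tag{12}
$$

Now $\dot X=\dot w/|z|-X\frac{d}{dt}\log|z|$. Thus (9), (11) and (12) give

$$
|\dot X_j|\le C\max_{|h-j|\le1}|X_h| . \tag{13}
$$

### Step 3. Gronwall's lemma

Let $S(t)=\max_{j\in\Lambda}e^{|i-j|}|X_j(t)|$. The weights at neighbouring sites differ by at most a factor $e$, so (13) gives

$$
S(t)\le S(0)+C\int_0^tS(s)\,ds,\qquad\text{hence}\qquad S(t)\le e^{Ct}S(0).
$$

At time $0$ we have $X_j=0$ for $j\ne i$, while $|w_i|\le C|z_i|^2$ by (7). So $S(0)\le C|z_i(0)|$. Using (9) once more,

$$
|(u_j,v_j)(t)|\le|z_j(t)|\,|X_j(t)|\le C\,|z_i(0)|\,|z_j(0)|\,e^{Ct-|i-j|}.
$$

Since $|z|^2\le CE$, this is (4). ∎

## 3. The infinite lattice

We return to the original variables and pass to the limit by the standard compactness and uniqueness argument, in the manner of Lanford, Lebowitz and Lieb [7]. Call a solution *tempered* if $E_j(t)=O(1+|j|)$ uniformly on bounded time intervals.

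**Uniqueness.** Suppose that, for $|t|\le T$ and all $j\in\mathbb Z^d$,

$$
\ddot\xi_j=\sum_{|h-j|\le1}B_{jh}(t)\,\xi_h,\qquad \xi_j(0)=\dot\xi_j(0)=0,\qquad |B_{jh}|,\ |\xi_j|\le L(1+|j|).
$$

Integrating twice and iterating $m$ times gives

$$
|\xi_j(t)|\le\big[(2d+1)L(1+|j|+m)\big]^{m+1}\frac{T^{2m}}{(2m)!}.
$$

The right side tends to $0$ as $m\to\infty$, so $\xi=0$.

This applies to the difference $\xi=q-\bar q$ of two tempered solutions of (1) with the same initial datum, because $(U'(q_j)-U'(\bar q_j))/(q_j-\bar q_j)$ is a quadratic polynomial. It also gives uniqueness, among solutions of size $O(1+|j|)$, for the equation linearized along a tempered solution.

**Existence and differentiability.** Fix a tempered $x$ and a site $i$. Let $x^n(t)$ be the solution in $\Lambda_n$ with initial datum $x|_{\Lambda_n}$, and let $D^n_j(t)=\partial x^n_j(t)/\partial x_i$.

Fix $j$. By the finite-volume bounds (3) and (4), the functions $x_j^n$ and $D_j^n$ are bounded on compact time intervals, uniformly in $n$. By their differential equations, so are their time derivatives. The Arzelà–Ascoli theorem and a diagonal argument show that every subsequence has a further subsequence along which all $x_j^n$ and $D_j^n$ converge locally uniformly in $t$.

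Any such limit solves (1) on $\mathbb Z^d$ and its linearization, with the prescribed initial values. It also satisfies the bounds (3) and (4), so it lies in the uniqueness classes above. Hence the whole sequence converges. This defines $\Phi_t(x)$ and limits $D_j(t,x)$.

The same argument gives the same limits if the initial value at site $i$ depends on $n$ and tends to $x_i$. Therefore, for fixed $j$ and $t$, both $x_j^n(t)$ and $D_j^n(t)$ converge locally uniformly in $x_i\in\mathbb R^2$. It follows that $\Phi_t(x)_j$ is a $C^1$ function of $x_i$, with derivative $D_j(t,x)$. This completes the proof of Theorem 1, and with it the proofs of Corollary 2 and Theorem A. ∎

## 4. Remarks

**The phase space of [1].** There the flow is defined on $\mathcal X_0=\{Q<\infty\}$, where

$$Q=\sup_\nu\ \sup_{k>\log^{1/d}(e+|\nu|)}(2k+1)^{-d}\,W_{\nu,k}.$$

Taking the smallest admissible $k$ gives $E_\nu\le CQ\log(e+|\nu|)$, so every point of $\mathcal X_0$ is tempered. Summing (3) over cubes shows that $\Phi_t$ preserves $\mathcal X_0$, and uniqueness gives the group law.

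**Sources of the ideas.**

- Correcting a momentum by a primitive of the rapidly oscillating force from its neighbours is an averaging device, used for pinned chains by Hairer and Mattingly [8]. Their scaling computation indicates that this primitive is of order one for quartic pinning.
- The variable $z$ regularizes the classical Riccati-type identity $\frac d{dt}(q^2+\mathrm i\dot q)=-2\mathrm iq\,(q^2+\mathrm i\dot q)$, valid when $\ddot q=-2q^3$.
- For that isolated oscillator, $\eta$ is the variation of the energy, and $\zeta$ comes from the scaling symmetry $q(t)\mapsto\mu q(\mu t)$. There $\dot\eta=0$ and $\dot\zeta=-\eta$. This explains why a large value of $U''(q)$ does not cause fast exponential growth.

**Scope.** The proof uses scalar oscillators, a quartic $U$ and harmonic coupling, which is exactly the setting of Theorem A. I make no claim about the other models mentioned in a remark in [1] and studied in [3].
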